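\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{eks}{\sc Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xs}{X^{\ast}}
\newcommand{\Xss}{X^{\ast\ast}}
\DeclareMathOperator{\conv}{conv}
\newcommand{\cconv}{\overline{\conv}}

\begin{document}

\title{Numerical index one up to isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that an infinite-dimensional real Banach space with
  numerical index one, or merely with the alternative Daugavet
  property, contains $\ell_1$ or fails the complete continuity
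  property. This dichotomy describes exactly the separable
  infinite-dimensional real spaces with two equivalent norms between
  which the identity is a spear operator. The two norms can be taken
  arbitrarily close and, in the absence of $\ell_1$, the larger one
  can be given the strong diameter 2 property. For complex scalars the
  description breaks down: Hilbert space has two equivalent norms
  between which the identity is a spear operator.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a Banach space with unit ball $B_X$. Scalars are real
unless we say otherwise. A slice of $B_X$ is a set
$S(f,\alpha)=\{x\in B_X: f(x)>1-\alpha\}$ with $\|f\|=1$ and
$\alpha>0$. Following \cite{ALN}, $X$ has the \emph{strong diameter 2
property} if all finite convex combinations of slices of $B_X$ have
diameter 2. One of the main sources of such spaces in \cite{ALN} is
the Daugavet equation $\|I+T\|=1+\|T\|$. We study the version of this
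equation in which the sign of $T$ may be chosen,
\begin{equation}\label{eq:ade}
  \max_{|\omega|=1}\|G+\omega T\|=1+\|T\|,
\end{equation}
and ask what it says about the isomorphic structure of $X$.

\begin{defn}\label{defn:spear}
  A norm one operator $G:X\to Y$ between real or complex spaces
  \begin{enumerate}[label=\arabic*)]
  \item is a \emph{spear operator} if \eqref{eq:ade} holds for every
    bounded operator $T:X\to Y$.
  \item has the \emph{alternative Daugavet property} if \eqref{eq:ade}
    holds for every rank one operator $T:X\to Y$.
  \end{enumerate}
  We say that $X$ \emph{carries a spear isomorphism} if it has
  equivalent norms $\|\cdot\|_2\le\|\cdot\|_1$ such that the identity
  $(X,\|\cdot\|_1)\to(X,\|\cdot\|_2)$ is a spear operator.
\end{defn}

Spear operators were introduced in \cite{Ar} and are the subject of
the book \cite{KMMPe}. The identity of $X$ is a spear operator exactly
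when $X$ has \emph{numerical index one} \cite{DMPW}, and $X$ is said
to have the alternative Daugavet property when its identity does
\cite{MO}. Thus a renorming with numerical index one is a spear
isomorphism whose two norms coincide.

The isomorphic property that matters turns out to be the following.
The space $X$ has the \emph{complete continuity property} (CCP) if
every operator $L_1[0,1]\to X$ maps weakly null sequences to norm null
sequences. The CCP passes to subspaces and finite sums, and $c_0$
fails it. It is weaker than the properties which are usually opposed
to diameter 2 (see \cite{GGMS} and \cite{G}):
\begin{gather*}
  \text{Radon-Nikod\'ym property}\Rightarrow
  \text{point of continuity property}\\
  \Rightarrow\text{strong regularity}\Rightarrow\text{CCP}.
\end{gather*}
Our main result is a complete description of the separable real spaces
that carry a spear isomorphism.

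\begin{thm}\label{thm:main}
  For a separable infinite-dimensional real Banach space $X$ the
  following are equivalent.
  \begin{itemize}
  \item[(i)] $X$ contains a copy of $\ell_1$ or fails the CCP.
  \item[(ii)] For every $\eps>0$ there are equivalent norms on $X$ with
    $\|\cdot\|_2\le\|\cdot\|_1\le(1+\eps)\|\cdot\|_2$ such that the
    identity $(X,\|\cdot\|_1)\to(X,\|\cdot\|_2)$ is a spear operator.
  \item[(iii)] There are equivalent norms $\|\cdot\|_2\le\|\cdot\|_1$
    on $X$ such that the identity $(X,\|\cdot\|_1)\to(X,\|\cdot\|_2)$
    has the alternative Daugavet property.
  \end{itemize}
  If $X$ fails the CCP, then the norm $\|\cdot\|_1$ in {\rm (ii)} can
  be chosen with the strong diameter 2 property.
\end{thm}

Section 2 surveys the earlier work and lists the theorems that we use.

In Section 3 we prove that (iii) implies (i). We deduce that every
infinite-dimensional real space with numerical index one, separable or
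not, contains $\ell_1$ or fails the CCP. This includes both the
theorem of L\'opez, Mart\'in and Pay\'a on spaces with the
Radon-Nikod\'ym property and the theorem of Avil\'es, Kadets,
Mart\'in, Mer\'i and Shepelska that the dual contains $\ell_1$. It
also excludes spaces to which neither of them applies.

Section 4 contains the two constructions which show that (i) implies
(ii). We stress that we do not obtain $\eps=0$ in (ii). So for a
single norm we prove that (i) is necessary, but not that it is
sufficient.

In Section 5 we show that the real scalars are essential: complex
Hilbert space carries a spear isomorphism. Section 6 contains some
questions.

Whenever two norms $\|\cdot\|_1$ and $\|\cdot\|_2$ are given on $X$,
we write $B_1$ and $B_2$ for their closed unit balls, and $B_1^\ast$
and $B_2^\ast$ for the dual unit balls.

\section{A survey of earlier results and tools}

The survey \cite{KMP} describes the problem of deciding which spaces
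can be renormed to have numerical index one. The general results that
we know of are the following.

\begin{thm}\label{thm:known}
  Let $X$ be an infinite-dimensional real Banach space.
  \begin{itemize}
  \item[(i)] If $X$ has numerical index one and the Radon-Nikod\'ym
    property, then $X$ contains $\ell_1$ \cite{LMP}.
  \item[(ii)] If $X$ has the alternative Daugavet property, then $\Xs$
    contains $\ell_1$ \cite{AKMMS}.
  \item[(iii)] If $X$ is separable and contains $c_0$, then $X$ has an
    equivalent norm with numerical index one \cite{BKMM}.
  \end{itemize}
\end{thm}

Statement (ii) builds on \cite{KMMP}. It is extended in \cite{KMMPe}
to the domain of any real operator of infinite rank with the
alternative Daugavet property. Statement (iii) has a counterpart in
\cite[Proposition~4.7]{ALN}, where a copy of $c_0$ is used to produce
a norm with the strong diameter 2 property.

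By \cite{FMP}, every separable space has equivalent norms with
numerical index arbitrarily close to one. So (ii) of
Theorem~\ref{thm:main} is much more restrictive than having numerical
index close to one. The norm of the range is allowed to move, but
\eqref{eq:ade} must hold exactly.

A functional $a\in B_{\Xs}$ is a \emph{spear functional} if
\begin{equation*}
  B_X=\cconv\{x\in B_X:|a(x)|>1-\delta\}\qquad\text{for every }\delta>0.
\end{equation*}
Such functionals are the standard tool for proving \eqref{eq:ade};
see \cite{BKMW} and \cite{KMMPe}. We will use the following form of
the argument.

\begin{lem}\label{lem:sufficient}
  Let $\|\cdot\|_2\le\|\cdot\|_1$ be equivalent norms on a real or
  complex space $X\ne\{0\}$. Suppose that
  $\|x\|_2=\sup_{a\in A}|a(x)|$ for some $A\subset\Xs$, and that
  $B_1=\cconv\{x\in B_1:|a(x)|=1\}$ for every $a\in A$. Then the
  identity $I:(X,\|\cdot\|_1)\to(X,\|\cdot\|_2)$ is a spear operator.
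\end{lem}

\begin{proof}
  Clearly $\|I\|=1$. Let $T$ be an operator between the same two
  spaces and let $\eps>0$. Choose $a\in A$ with
  $\sup_{x\in B_1}|a(Tx)|>\|T\|-\eps$. By assumption there is
  $x\in B_1$ with $|a(x)|=1$ and $|a(Tx)|>\|T\|-\eps$. For a suitable
  $\omega$ of modulus one we get
  $\|x+\omega Tx\|_2\ge|a(x)+\omega a(Tx)|>1+\|T\|-\eps$.
\end{proof}

Besides Rosenthal's $\ell_1$-theorem we need five results from the
literature. We write $\Delta=\{-1,1\}^{\mathbb N}$.

\begin{thm}\label{thm:tools}
  Let $X$ be a separable real Banach space.
  \begin{itemize}
  \item[(a)] If $X$ does not contain $\ell_1$, then there are slices
    $S_1,S_2,\ldots$ of $B_X$ such that every subset of $B_X$ meeting
    all of them has closed convex hull $B_X$
    \cite[Theorem~2.22]{AKMMS}.
  \item[(b)] If $X$ does not contain $\ell_1$, then every element of
    $B_{\Xss}$ is the weak$^\ast$ limit of a sequence in $B_X$
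    \cite{OR}.
  \item[(c)] If $X$ does not contain $c_0$ and
    $\sum_n|a(u_n)|<\infty$ for every extreme point $a$ of $B_{\Xs}$,
    then $\sum_nu_n$ converges in norm \cite{E} (see also \cite{F}).
  \item[(d)] If $X$ fails the CCP, then there are an operator
    $T_0:L_1[0,1]\to X$ and a bounded sequence $(s_k)$ in $\Xs$ such
    that $T_0^\ast s_k$ is the $k$-th Rademacher function \cite{GJ}.
  \item[(e)] If $X$ contains $\ell_1$, then there is an operator from
    $X$ onto $C(\Delta)$ \cite{P}.
  \end{itemize}
\end{thm}

\section{A dichotomy for the alternative Daugavet property}

The proof has three steps. Without $\ell_1$ there are enough spear
functionals to norm the space. Under the CCP they form a weak$^\ast$
compact set. Finally, a compact norming set of spear functionals
forces a copy of $c_0$ or $\ell_1$. The first step is essentially
known (see \cite{AKMMS} and \cite{KMMPe}), and we include its proof.

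\begin{lem}\label{lem:norming}
  Let $X$ be a separable space not containing $\ell_1$, with norms as
  in {\rm (iii)} of Theorem~\ref{thm:main}. Let $\Sigma$ be the set of
  spear functionals of $(X,\|\cdot\|_1)$. Then
  $\|x\|_2\le\sup_{a\in\Sigma}|a(x)|$ for every $x\in X$.
\end{lem}

\begin{proof}
  Let $S=S(f,\alpha)$ be a slice of $B_1$, let
  $U=\{a\in B_2^\ast:a(x)>1-\beta\}$ with $\|x\|_2=1$ be a weak$^\ast$
  slice of $B_2^\ast$, and let $\eps>0$. We claim that there are
  $y\in S$ and a weak$^\ast$ slice $U'\subset U$ such that
  $|a(y)|>1-\eps$ for all $a\in U'$.

  Take $0<2\eta<\min\{\alpha,\beta,\eps\}$. By \eqref{eq:ade} for
  $T=f\otimes x$ there are $y\in B_1$ and a sign $\omega$ with
  $\|y+\omega f(y)x\|_2>2-\eta$. We may assume that $f(y)\ge0$. Then
  $f(y)>1-\eta$ and $\|x+\omega y\|_2>2-2\eta$. So $y$ and
  $U'=\{a\in B_2^\ast:a(x+\omega y)>2-2\eta\}$ are as claimed.

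  Now let $(S_k)$ list the slices of $B_1$ from
  Theorem~\ref{thm:tools}(a), each of them infinitely often. Starting
  from any weak$^\ast$ slice $U$, the claim gives weak$^\ast$ slices
  $U\supset U_1\supset U_2\supset\cdots$ and points $y_k\in S_k$ with
  $|a(y_k)|>1-1/k$ for $a\in U_k$. Let $a$ belong to the weak$^\ast$
  closures of all the $U_k$. Then $a\in B_2^\ast\subset B_1^\ast$, and
  for every $\delta>0$ the set $\{y\in B_1:|a(y)|>1-\delta\}$ meets
  every $S_k$. Hence $a\in\Sigma$. Thus $\Sigma$ meets the closure of
  every weak$^\ast$ slice of $B_2^\ast$, and the lemma follows.
\end{proof}

The next proposition is where the CCP enters.

\begin{prop}\label{prop:closed}
  If $X$ has the CCP, then the set of spear functionals of $X$ is
  weak$^\ast$ closed.
\end{prop}

\begin{proof}
  Suppose that $\varphi$ is in the weak$^\ast$ closure of this set but
  is not a spear functional. By the Hahn-Banach theorem there are
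  $0<\delta<1$ and a slice $S=S(f,\alpha)$ such that
  $|\varphi|\le1-\delta$ on $S$.

  Let $O$ be the open unit ball. If $a$ is a spear functional, then
  the convex hull of $\{y\in O:|a(y)|>1-\delta/4\}$ is an open convex
  set with closure $B_X$. Hence it equals $O$.

  We define a martingale $(M_k)$ of $O$-valued simple functions on
  $[0,1]$. Let $M_0$ be a constant with $f(M_0)>1-\alpha/2$. Given
  $M_k$, choose a spear functional $a_k$ such that
  $|a_k-\varphi|<\delta/4$ on the finitely many values of $M_k$. Write
  each of these values as a convex combination of points $y\in O$ with
  $|a_k(y)|>1-\delta/4$. Subdividing the atoms accordingly defines
  $M_{k+1}$.

  The function $1-f(M_k)$ is non-negative and its integral is less
  than $\alpha/2$. So $M_k\in S$ on a set of measure at least $1/2$.
  On this set $|a_k(M_k)|\le1-3\delta/4$, while
  $|a_k(M_{k+1})|>1-\delta/4$ everywhere. The functions
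  $d_k=a_k(M_{k+1}-M_k)$ therefore satisfy
  \begin{equation*}
    \int d_k^2\ge\delta^2/8.
  \end{equation*}
  They are uniformly bounded martingale differences, so they tend
  weakly to zero in $L_2$ and hence in $L_1$. The formula
  $Th=\lim_k\int hM_k$ defines an operator $T:L_1[0,1]\to X$, and
  \begin{equation*}
    \|Td_k\|\ge a_k(Td_k)=\int d_k\,a_k(M_{k+1})=\int d_k^2\ge\delta^2/8.
  \end{equation*}
  Thus $X$ fails the CCP.
\end{proof}

The last paragraph of the next proof is the argument of \cite{LMP}.
There the Radon-Nikod\'ym property supplies the extreme points. Here
we have to bring them down from the bidual, and we do so with a convex
blocking of the kind used in \cite{HOR}.

\begin{prop}\label{prop:compact}
  Let $X$ be separable and infinite-dimensional. Suppose that $\Sigma$
  is a weak$^\ast$ compact set of spear functionals such that
  $|x|=\sup_{a\in\Sigma}|a(x)|$ is an equivalent norm. Then $X$
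  contains $c_0$ or $\ell_1$.
\end{prop}

\begin{proof}
  Assume that $X$ contains neither. By Milman's theorem the extreme
  points of the dual ball of $|\cdot|$ lie in $\Sigma\cup-\Sigma$. So
  Theorem~\ref{thm:tools}(c) gives
  \begin{equation}\label{eq:elton}
    \sum_n|a(u_n)|<\infty\ \text{ for all }a\in\Sigma
    \quad\Longrightarrow\quad\sum_nu_n\text{ converges.}
  \end{equation}

  Let $e$ be an extreme point of $B_{\Xss}$, for the original norm. If
  $a\in\Sigma$ and $\delta>0$, then $B_{\Xss}$ is the weak$^\ast$
  closed convex hull of $\{x\in B_X:|a(x)|>1-\delta\}$. By Milman's
  theorem again, $|e(a)|\ge1-\delta$. So $e$ takes only the values
  $\pm1$ on $\Sigma$.

  We show that $e\in X$. By Theorem~\ref{thm:tools}(b) there are
  $x_n\in B_X$ converging weak$^\ast$ to $e$. Regard the elements of
  $X$ as continuous functions on $\Sigma$, and put
  \begin{equation*}
    g_n=\max\{-1,\min\{1,2x_n\}\}\in C(\Sigma).
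  \end{equation*}
  For each $a\in\Sigma$ we have $g_n(a)=e(a)$ for all large $n$. The
  sequence $(x_n-g_n)$ is bounded and tends to zero pointwise, so it
  is weakly null in $C(\Sigma)$. By Mazur's theorem there are
  $y_n\in\conv\{x_k:k\ge n\}$ and $h_n\in\conv\{g_k:k\ge n\}$ with
  $\|y_n-h_n\|_{C(\Sigma)}\le2^{-n}$. For each $a\in\Sigma$ and all
  large $n$ we have $h_n(a)=e(a)$, and hence
  $|a(y_n)-e(a)|\le2^{-n}$. By \eqref{eq:elton} with
  $u_n=y_{n+1}-y_n$, the sequence $(y_n)$ converges in norm. Its limit
  is $e$, so $e\in X$.

  Since $X$ is infinite-dimensional, the Krein-Milman theorem gives a
  sequence $(e_n)$ of distinct extreme points of $B_{\Xss}$. They lie
  in $X$ and are $\pm1$-valued on $\Sigma$, so $|e_n-e_m|=2$ for
  $n\ne m$. By Rosenthal's theorem we may assume that $(e_n)$ is
  weakly Cauchy. Then for each $a\in\Sigma$ we have
  $a(e_{n+1}-e_n)=0$ for all large $n$. By \eqref{eq:elton} the
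  sequence $(e_n)$ converges, which is absurd.
\end{proof}

\begin{thm}\label{thm:necessary}
  In Theorem~\ref{thm:main}, {\rm (iii)} implies {\rm (i)}.
\end{thm}

\begin{proof}
  Suppose that (iii) holds, that $X$ has the CCP, and that $X$ does
  not contain $\ell_1$. Let $\Sigma$ be the set of spear functionals
  of $(X,\|\cdot\|_1)$. It is weak$^\ast$ compact by
  Proposition~\ref{prop:closed}, and it defines an equivalent norm by
  Lemma~\ref{lem:norming}. By Proposition~\ref{prop:compact}, $X$
  contains $c_0$. This contradicts the CCP.
\end{proof}

\begin{cor}\label{cor:dichotomy}
  Every infinite-dimensional real Banach space with the alternative
  Daugavet property contains $\ell_1$ or fails the CCP. In particular,
  an infinite-dimensional strongly regular real space with numerical
  index one contains $\ell_1$.
\end{cor}

\begin{proof}
  By \cite{MO}, $X$ has the alternative Daugavet property if and only
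  if
  \begin{equation*}
    B_X=\cconv\{y\in B_X:\max_\pm\|x\pm y\|>2-\eps\}
  \end{equation*}
  whenever $\|x\|=1$ and $\eps>0$. Let $Y_1$ be a separable
  infinite-dimensional subspace. Given $Y_n$, choose a separable
  $Y_{n+1}\supset Y_n$ containing the countably many vectors $y$ which
  are needed to recover a dense subset of $B_{Y_n}$ in this way, for
  all rational $\eps$ and all $x$ in a countable dense subset of the
  unit sphere of $Y_n$. The closure of $\bigcup_nY_n$ has the
  alternative Daugavet property, and Theorem~\ref{thm:necessary}
  applies to it.
\end{proof}

\begin{rem}
  Corollary~\ref{cor:dichotomy} contains (i) and (ii) of
  Theorem~\ref{thm:known}. For (i) this is clear. For (ii), recall
  that $\Xs$ contains $\ell_1$ whenever $X$ does. If $X$ fails the
  CCP, then so does a separable subspace, and the functionals $s_k$ in
  Theorem~\ref{thm:tools}(d) extend boundedly to $X$. They span
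  $\ell_1$, since the Rademacher functions span $\ell_1$ in
  $L_\infty$.
\end{rem}

\begin{eks}
  There is a space with separable dual which fails the Radon-Nikod\'ym
  property, whose dual contains $\ell_1$, and which has no equivalent
  norm with the alternative Daugavet property.
\end{eks}

\begin{proof}
  Let $B$ be the predual of the James tree space. It has separable
  dual and the point of continuity property, and it fails the
  Radon-Nikod\'ym property \cite{EW}. Let $Y$ be the space of Bourgain
  and Delbaen \cite{BD} which has the Radon-Nikod\'ym property and
  whose dual is isomorphic to $\ell_1$. Then $B\oplus Y$ has the CCP
  and does not contain $\ell_1$, so Corollary~\ref{cor:dichotomy}
  applies.
\end{proof}

\section{Spaces which carry a spear isomorphism}

We now prove that (i) implies (ii) in Theorem~\ref{thm:main}. Both
constructions use martingales of Riesz products, which can change
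prescribed coefficients while their $L_1$-norm stays equal to one. If
the CCP fails, we move the vectors until given functionals take the
values $\pm1$ on them. If $\ell_1$ is present, we move the functionals
instead.

We begin with the failure of the CCP. As in \cite{BKMM}, we add a
weak$^\ast$ null sequence to a norming sequence of functionals. For
independent symmetric signs $r_1,r_2,\ldots$ we write $\mathcal F_n$
for the $\sigma$-algebra generated by $r_1,\ldots,r_n$, and
$\mathcal F$ for the one generated by all of them. The
$\sigma$-algebra $\mathcal F_0$ is trivial.

\begin{lem}\label{lem:triangular}
  Let $X$ be a separable space failing the CCP and let $0<\eta<1$.
  There are independent symmetric signs $(r_n)$, an operator
  $T:L_1(\mathcal F)\to X$, and a sequence $(b_n)$ in $\Xs$ such that
  \begin{itemize}
  \item[(i)] $\|x\|_2=\sup_n|b_n(x)|$ is an equivalent norm on $X$, and
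  \item[(ii)] $T^\ast b_n=r_n+\psi_n$, where $\psi_n$ is
    $\mathcal F_{n-1}$-measurable and $|\psi_n|\le\eta$.
  \end{itemize}
\end{lem}

\begin{proof}
  Take $T_0$ and $(s_k)$ from Theorem~\ref{thm:tools}(d), scaled so
  that $\|T_0\|=1$, and put $\rho_k=T_0^\ast s_k$. Passing to a
  subsequence, we may assume that $(s_k)$ converges weak$^\ast$. The
  limit is annihilated by $T_0^\ast$, since $\rho_k\to0$ weak$^\ast$.
  After subtracting it, $(s_k)$ is weak$^\ast$ null. Put
  $C=1+\sup_k\|s_k\|$. By separability there are $\varphi_n\in\Xs$
  with $\|\varphi_n\|\le\eta/2$ and
  $\limsup_n|\varphi_n(x)|=\eta\|x\|/2$ for all $x$.

  We choose $k_1<k_2<\cdots$, and put $r_n=\rho_{k_n}$ and
  $W_n=\{hr_n:h\in L_1(\mathcal F_{n-1})\}$, in such a way that
  \begin{equation}\label{eq:small}
    |\varphi_m(T_0w)|\le\frac{\eta\,2^{-n}}{8nC}\,\|w\|_{L_1}
    \qquad(w\in W_n,\ m\le n).
  \end{equation}
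  This is possible because $L_1(\mathcal F_{n-1})$ is
  finite-dimensional and $h\rho_k\to0$ weakly for each of its elements
  $h$. Put $b_n=s_{k_n}+\varphi_n$. Then $\|b_n\|\le C$ and
  $\limsup_n|b_n(x)|=\eta\|x\|/2$, which gives (i).

  If $\xi\in[-1,1]^n$, then $x=T_0\prod_{m\le n}(1+\xi_mr_m)$
  satisfies $\|x\|\le1$ and $|b_m(x)-\xi_m|\le1/2$ for $m\le n$. By
  the usual geometric series, every $\xi\in[-1,1]^n$ equals
  $(b_m(x))_{m\le n}$ for some $x$ with $\|x\|\le2$. In particular
  there are $z_{n,m}$ of norm at most 2 with
  $b_l(z_{n,m})=\delta_{lm}$ for $l,m\le n$.

  Let $D_n$ be the difference of the conditional expectations with
  respect to $\mathcal F_n$ and $\mathcal F_{n-1}$. It is a projection
  onto $W_n$ of norm at most 2. For $h\in L_1(\mathcal F)$ define
  \begin{equation*}
    Th=T_0h-\sum_{n=1}^\infty\sum_{m\le n}\varphi_m(T_0D_nh)\,z_{n,m}.
  \end{equation*}
  By \eqref{eq:small}, $\|T-T_0\|\le\eta/(2C)$ on $L_1(\mathcal F)$.
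  Hence $\psi_m=T^\ast b_m-r_m$ satisfies
  $|\psi_m|\le\|\varphi_m\|+C\|T-T_0\|\le\eta$. If $w\in W_n$ and
  $n\ge m$, then
  \begin{equation*}
    b_m(Tw)=b_m(T_0w)-\varphi_m(T_0w)=\int r_mw.
  \end{equation*}
  So $\psi_m$ annihilates $W_n$ for all $n\ge m$, which means that it
  is $\mathcal F_{m-1}$-measurable.
\end{proof}

\begin{thm}\label{thm:ccp}
  If a separable space $X$ fails the CCP, then {\rm (ii)} of
  Theorem~\ref{thm:main} holds, and $\|\cdot\|_1$ can be chosen with
  the strong diameter 2 property.
\end{thm}

\begin{proof}
  Fix $0<\eta<1/5$ and use the notation of
  Lemma~\ref{lem:triangular}. To each $x$ with $\|x\|_2\le1-5\eta$ we
  attach a dyadic tree of points
  \begin{equation*}
    x_\sigma=x+2T(p_\sigma-1),\qquad\sigma\in\{-1,1\}^n,\ n\ge0,
  \end{equation*}
  where $p_\emptyset=1$ and $p_\sigma$ is an
  $\mathcal F_n$-measurable probability density.

  Suppose that $p_\sigma$ has been defined for some $\sigma$ of length
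  $n-1$. For $m\ge n$ we have $\int r_m(p_\sigma-1)=0$, and therefore
  \begin{equation}\label{eq:room}
    |b_m(x_\sigma)|\le|b_m(x)|+2\Bigl|\int\psi_m(p_\sigma-1)\Bigr|
    \le1-\eta\qquad(m\ge n).
  \end{equation}
  Put $t=b_n(x_\sigma)$ and
  \begin{equation*}
    p_{\sigma,\pm1}=p_\sigma\Bigl(1+\frac{\pm1-t}{2}\,r_n\Bigr).
  \end{equation*}
  These are probability densities, and
  $x_{\sigma,\pm1}=x_\sigma+(\pm1-t)T(p_\sigma r_n)$. Consequently
  \begin{equation}\label{eq:split}
    x_\sigma=\frac{1+t}{2}\,x_{\sigma,1}+\frac{1-t}{2}\,x_{\sigma,-1}.
  \end{equation}
  By (ii) of the lemma, $b_m(T(p_\sigma r_n))$ equals 1 for $m=n$ and
  0 for $m<n$. By induction we get
  \begin{equation}\label{eq:signs}
    b_m(x_\sigma)=\sigma_m\qquad(\sigma\in\{-1,1\}^n,\ m\le n).
  \end{equation}

  Let $B_1$ be the closed absolutely convex hull of all the points of
  all these trees. By \eqref{eq:room} and \eqref{eq:signs},
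  \begin{equation*}
    (1-5\eta)B_2\subset B_1\subset B_2.
  \end{equation*}
  So $B_1$ is the unit ball of an equivalent norm, which is as close
  to $\|\cdot\|_2$ as we wish. Fix $m$. By \eqref{eq:split} every
  point of a tree is a convex combination of points at levels at least
  $m$, and $|b_m|=1$ at those points. Now Lemma~\ref{lem:sufficient}
  applies with $A=\{b_m:m\ge1\}$.

  It remains to prove the strong diameter 2 property. Let
  $S=S(f,\alpha)$ be a slice of $B_1$. We claim that for all large $n$
  it contains a point where $b_n=1$ and a point where $b_n=-1$.
  Replacing $f$ by $-f$ if necessary, we may assume that $S$ contains
  a point of one of the trees. From there, always pass to a child at
  which $f$ is largest. This gives points $y_n$, at level $n$, along
  which $f$ is non-decreasing and bounded. Let $y_n'$ be the sibling
  of $y_n$. By \eqref{eq:room} both weights in \eqref{eq:split} are at
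  least $\eta/2$, so
  \begin{equation*}
    f(y_{n-1})-f(y_n')\le\frac2\eta\bigl(f(y_n)-f(y_{n-1})\bigr)
    \longrightarrow0.
  \end{equation*}
  Hence $y_n,y_n'\in S$ for all large $n$, and the claim follows from
  \eqref{eq:signs}.

  For finitely many slices we can use the same $n$. So any convex
  combination of them contains a point where $b_n=1$ and a point where
  $b_n=-1$. Since $b_n\in B_1^\ast$, its diameter is 2.
\end{proof}

For spaces containing $\ell_1$ we need an elementary fact about
rounding. For $z\in\mathbb R^J$ we write $\bar z$ for the mean of its
coordinates.

\begin{lem}\label{lem:round}
  Every $m\in[-1,1]^J$ is a convex combination of points
  $z\in\{-1,1\}^J$ with $|\bar z-\bar m|\le2/J$.
\end{lem}

\begin{proof}
  Choose an integer $c$ of the same parity as $J$ such that $m$
  belongs to the polytope
  $\{z\in[-1,1]^J:c\le\sum_lz_l\le c+2\}$. A vertex of this polytope
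  has at most one coordinate in $(-1,1)$. If it has one, then
  $\sum_lz_l\in\{c,c+2\}$, and this forces that coordinate to be an
  odd integer. So all vertices lie in $\{-1,1\}^J$.
\end{proof}

\begin{thm}\label{thm:ell1}
  If a separable space $X$ contains $\ell_1$, then {\rm (ii)} of
  Theorem~\ref{thm:main} holds.
\end{thm}

\begin{proof}
  Let $q:X\to C(\Delta)$ be the surjection from
  Theorem~\ref{thm:tools}(e). Integrals are taken with respect to Haar
  measure on $\Delta$. Since $q$ is open, there is $C\ge1$ such that
  every coordinate function on $\Delta$ has a preimage of norm at most
  $C$. For the same reason there is a dense sequence $(y_j)$ of
  non-zero vectors in $X$ such that each $qy_j$ depends on finitely
  many coordinates. Fix $0<\eps<1/4$ and an integer $J\ge4/\eps$, and
  put
  \begin{equation*}
    K=8J,\qquad\kappa=\frac{\eps}{3KC}.
  \end{equation*}

  Choose pairwise disjoint blocks $I_1,I_2,\ldots$ of $J+1$
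  coordinates each, such that $qy_1,\ldots,qy_j$ do not depend on the
  coordinates in $I_j$. Let $r_{j,0},\ldots,r_{j,J}$ be the coordinate
  functions of $I_j$. Choose $w_{j,l}\in X$ with $qw_{j,l}=r_{j,l}$
  and $\|w_{j,l}\|\le C$, and put
  $\bar w_j=\frac1J\sum_{l=1}^Jw_{j,l}$. We will define numbers
  $N_j>0$ inductively, and with them the vectors
  \begin{equation*}
    v_{j,l}=\frac{1-\eps}{N_j}\,y_j+\eps w_{j,0}+K(w_{j,l}-\bar w_j),
    \qquad l=1,\ldots,J.
  \end{equation*}

  Call $(\varphi,p)$ an \emph{admissible pair of length} $j\ge0$ if
  $\varphi\in\Xs$, $\|\varphi\|\le\kappa$,
  \begin{equation*}
    p=\prod_{k=1}^j\Bigl(1+\sum_{l=0}^Jt_{k,l}r_{k,l}\Bigr)
    \quad\text{with}\quad\sum_{l=0}^J|t_{k,l}|\le1,
  \end{equation*}
  and the associated functional
  \begin{equation*}
    F(x)=\varphi(x)+\int(p-1)\,qx
  \end{equation*}
  satisfies $|F(v_{k,l})|=1$ for all $k\le j$ and $1\le l\le J$. Here
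  $p$ is a probability density, so $\|F\|\le\kappa+2\|q\|$. A
  \emph{successor} of $(\varphi,p)$ is an admissible pair of length
  $j+1$ obtained by multiplying $p$ by one more factor. Let $N_j$ be
  the supremum of $|F(y_j)|$ over all admissible pairs of length
  $j-1$.

  We claim that $N_j\ge\kappa\|y_j\|$, and that the functional of
  every admissible pair of length $j-1$ is a convex combination of
  functionals of its successors. Suppose that this is known for all
  smaller $j$. Then every $\varphi$ with $\|\varphi\|\le\kappa$ is a
  convex combination of functionals of admissible pairs of length
  $j-1$. This gives the first assertion, so the $v_{j,l}$ are defined.

  Now let $(\varphi,p)$ be admissible of length $j-1$, with functional
  $F$. Multiplying $p$ by $1+\sum_lt_lr_{j,l}$ adds $t_l$ to
  $F(w_{j,l})$. It does not change $F(x)$ if $qx$ does not depend on
  the coordinates in $I_j$. In particular it does not change $F(y_k)$
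  for $k\le j$, or $F(v_{k,l})$ for $k<j$. Put $m_l=F(v_{j,l})$. Since
  $F(w_{j,l})=\varphi(w_{j,l})$, we have
  \begin{equation*}
    |m_l|\le1-\eps+(\eps+2K)\kappa C\le1.
  \end{equation*}
  Write $m$ as a convex combination of points $z$ as in
  Lemma~\ref{lem:round}. For each such $z$ put
  \begin{equation*}
    t_0=\frac{\bar z-\bar m}{\eps},\qquad
    t_l=\frac{(z_l-m_l)-(\bar z-\bar m)}{K}\quad(1\le l\le J).
  \end{equation*}
  Then $\sum_{l=0}^J|t_l|\le2/(J\eps)+4J/K\le1$ and
  $\sum_{l=1}^Jt_l=0$. The new functional takes the value
  $m_l+\eps t_0+Kt_l=z_l$ at $v_{j,l}$, so we have obtained a
  successor. Its functional is an affine function of $z$ which equals
  $F$ at $z=m$. This proves the claim.

  Along an infinite chain of successors the functionals are bounded
  and eventually constant at each $y_j$, so they converge
  weak$^\ast$. Let $A$ be the set of all limits of chains starting at
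  length 0, and put $\|x\|_2=\sup_{a\in A}|a(x)|$. Initial segments of
  admissible pairs are admissible, and every admissible pair has a
  successor. So every admissible pair lies on such a chain, and hence
  $\|y_j\|_2=N_j$. By density,
  \begin{equation*}
    \kappa\|x\|\le\|x\|_2\le(\kappa+2\|q\|)\|x\|\qquad(x\in X).
  \end{equation*}
  Moreover $|a(v_{j,l})|=1$ for all $a\in A$ and all $j,l$, and
  $\|w_{j,0}\|_2\le\kappa C+1\le2$.

  Let $B_1$ be the closed absolutely convex hull of the vectors
  $v_{j,l}$. Then $B_1\subset B_2$. Averaging over $l$ gives
  \begin{equation*}
    (1-\eps)\frac{y_j}{\|y_j\|_2}\in B_1+2\eps B_2.
  \end{equation*}
  Thus $(1-\eps)\sup_{B_2}f\le\sup_{B_1}f+2\eps\sup_{B_2}f$ for every
  $f\in\Xs$, and so $(1-3\eps)B_2\subset B_1$. Since $\eps$ was
  arbitrary, Lemma~\ref{lem:sufficient} finishes the proof.
\end{proof}

It is trivial that (ii) implies (iii). So
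Theorems~\ref{thm:necessary}, \ref{thm:ccp} and \ref{thm:ell1}
together prove Theorem~\ref{thm:main}.

\section{Complex Hilbert space}

The proof of Proposition~\ref{prop:compact} uses that a convergent
sequence of signs is eventually constant. This fails for complex
numbers of modulus one, and we now show that the conclusion of
Theorem~\ref{thm:necessary} fails too.

Let $H$ be the real space $\ell_2$. The following lemma is the tensor
power device known from Krivine's work on Grothendieck's inequality
\cite{K}.

\begin{lem}\label{lem:features}
  There is a map $\Phi$ from the ball of radius $1/4$ in
  $H\oplus_2H\oplus_2H$ into $H$ which is $1/2$-Lipschitz and
  satisfies
  \begin{equation*}
    \|\Phi(\tau)\|\le\|\tau\|^2,\qquad
    \langle\Phi(\tau),\Phi(\tau')\rangle
    =1-\sqrt{1-\langle\tau,\tau'\rangle^2}.
  \end{equation*}
\end{lem}

\begin{proof}
  Write $1-\sqrt{1-t^2}=\sum_{k\ge1}c_kt^{2k}$, where $c_k\ge0$ and
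  $\sum_kc_k=1$. Put
  $\Phi(\tau)=(\sqrt{c_k}\,\tau^{\otimes2k})_{k\ge1}$, and identify
  the Hilbert sum of the Hilbert tensor powers with $H$. The two
  displayed relations are immediate. On the ball of radius $1/4$ the
  map $\tau\mapsto\tau^{\otimes2k}$ has Lipschitz constant at most
  $2k\,4^{1-2k}\le1/2$.
\end{proof}

\begin{thm}\label{thm:complex}
  The complex space $\ell_2$ carries a spear isomorphism.
\end{thm}

\begin{proof}
  Let $H_{\mathbb C}$ be the complexification of $H$, and let $X$ be
  the Hilbert sum of $\mathbb C^2$ and four copies of $H_{\mathbb C}$.
  The copies are labelled by the pairs $(j,k)\in\{0,1\}^2$, and the
  basis of $\mathbb C^2$ is $e_0,e_1$. We identify $\Xs$ with $X$ by
  means of the complex bilinear extension of the real inner product.
  Write $j'=1-j$ and $k'=1-k$. Put $\delta=1/20$ and
  \begin{equation*}
    \beta_{00}=\beta_{01}=\beta_{10}=1,\qquad\beta_{11}=i.
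  \end{equation*}
  We construct bounded sets $V\subset X$ and $A\subset\Xs$ with
  $|a(v)|=1$ for all $a\in A$ and $v\in V$.

  Fix $j\in\{0,1\}$ and $x_0,x_1\in\delta B_H$. By
  Lemma~\ref{lem:features} and the contraction principle, the system
  \begin{equation*}
    \xi_k=\Phi(x_k,\xi_{k'},x_{k'}),\qquad k=0,1,
  \end{equation*}
  has a unique solution $\xi_0,\xi_1\in\delta B_H$, and
  $\|\xi_k\|\le3\delta^2$. Let $v$ be the vector with component $e_j$
  in $\mathbb C^2$ and, for $k=0,1$, with components
  \begin{equation*}
    -\beta_{jk}\,\xi_k\ \text{ in the copy }(j,k),\qquad
    i\beta_{jk}\,x_k\ \text{ in the copy }(j',k).
  \end{equation*}
  Let $V$ be the set of all such vectors, for $j=0,1$.

  Similarly, fix $k\in\{0,1\}$ and $f_0,f_1\in\delta B_H$, and solve
  \begin{equation*}
    \eta_j=\Phi(\eta_{j'},-f_j,(-1)^{j+k}f_{j'}),\qquad j=0,1,
  \end{equation*}
  with $\|\eta_j\|\le3\delta^2$. Let $a$ be the functional with
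  component $(\beta_{0k},\beta_{1k})$ in $\mathbb C^2$ and, for
  $j=0,1$, with components
  \begin{equation*}
    \eta_j\ \text{ in the copy }(j,k),\qquad
    \frac{i\beta_{jk}}{\beta_{jk'}}\,f_j\ \text{ in the copy }(j,k').
  \end{equation*}
  Let $A$ be the set of all such functionals, for $k=0,1$.

  Let $v\in V$ have index $j$ and let $a\in A$ have index $k$. The
  choice of the numbers $\beta_{jk}$ gives
  \begin{equation*}
    -\frac{\beta_{jk'}\beta_{j'k}}{\beta_{j'k'}}=i(-1)^{j+k}\beta_{jk}.
  \end{equation*}
  Adding the contributions of $\mathbb C^2$ and of the copies $(j,k)$,
  $(j',k)$, $(j,k')$ and $(j',k')$, we obtain
  \begin{equation*}
    a(v)=\beta_{jk}\bigl(1-\langle\xi_k,\eta_j\rangle+it\bigr),
  \end{equation*}
  where
  \begin{equation*}
    t=\langle x_k,\eta_{j'}\rangle-\langle\xi_{k'},f_j\rangle
      +(-1)^{j+k}\langle x_{k'},f_{j'}\rangle.
  \end{equation*}
  The real number $t$ is the inner product of the arguments of $\Phi$
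  in the equations for $\xi_k$ and $\eta_j$. Hence
  $1-\langle\xi_k,\eta_j\rangle=\sqrt{1-t^2}$, and $|a(v)|=1$.

  Next we show that $s(g)=\sup_{v\in V}|g(v)|$ is an equivalent norm
  on $\Xs$. Taking $x_0=x_1=0$ shows that $e_0,e_1\in V$, so
  $|g(e_j)|\le s(g)$. Let $M$ be the largest of the norms of the other
  four components of $g$, and suppose that it is attained in the copy
  $(j',k)$. Considering the real or the imaginary part of this
  component, we find $x_k\in\delta B_H$ on which it has modulus at
  least $\delta M/\sqrt2$. Take $x_{k'}=0$. The corresponding vector
  of $V$ gives
  \begin{equation*}
    s(g)\ge\frac{\delta M}{\sqrt2}-s(g)-6\delta^2M,
  \end{equation*}
  and so $M\le6s(g)/\delta$.

  The vectors $(1,1)$ and $(1,i)$ span $\mathbb C^2$. So the same
  argument shows that $\|x\|_2=\sup_{a\in A}|a(x)|$ is an equivalent
  norm on $X$. Let $B_1$ be the closed absolutely convex hull of $V$.
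  It is the unit ball of an equivalent norm, because $s$ is equivalent
  to the dual norm. Since $|a(v)|=1$ for all $a\in A$ and $v\in V$,
  Lemma~\ref{lem:sufficient} applies.
\end{proof}

In particular, the theorem of \cite{KMMPe} that $\Xs$ contains
$\ell_1$ whenever $X$ is the domain of a real operator of infinite
rank with the alternative Daugavet property has no complex version,
even for spear isomorphisms.

\section{Some concluding remarks and questions}

In both constructions of Section 4 the distance between the two norms
serves as room for the martingales. The distance from these norms to
the given norm of $X$ grows as this room shrinks, so we cannot pass to
a limit. This leaves the following questions.

\begin{itemize}
\item[(a)] Can the two norms in Theorem~\ref{thm:main}(ii) be taken
  equal? A first test case is the real space $\ell_1\oplus\ell_2$.
\item[(b)] Which separable complex spaces carry a spear isomorphism?
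  We know of none that does not.
\item[(c)] Can the two norms in Theorem~\ref{thm:complex} be taken
  arbitrarily close? Can they be equal on some infinite-dimensional
  reflexive complex space? By Theorem~\ref{thm:complex}, a proof that
  they cannot must use more than the equivalence of the norms of the
  domain and the range.
\item[(d)] Corollary~\ref{cor:dichotomy} holds without separability.
  Do Theorems~\ref{thm:ccp} and \ref{thm:ell1} hold without it?
\end{itemize}

\end{document}
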